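\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Poly}{\textsc{Polychromatic $k$-Coloring}}
\newcommand{\NP}{\textsc{NP}}

\title{\textsc{Polychromatic $k$-Coloring} for every $k$: A complete complexity classification for plane graphs, $k$-angulations and $3$-connected instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
In \Poly, the vertices of a plane graph have to be colored with $k$ colors such that every color appears on every face. Alon, Berke, Buchin, Buchin, Csorba, Shannigrahi, Speckmann and Zumstein showed in 2009 that this problem is in \textsc{P} for $k=2$ and \NP-complete for $k\in\{3,4\}$. We settle all remaining values of $k$. For every $k\geq 5$, the problem is \NP-complete, even if the maximum degree is bounded by an absolute constant and every face is bounded by a cycle of length exactly $k$. For $3$-connected plane graphs, it is \NP-complete for $k\in\{3,4,5\}$ and has no yes-instances for $k\geq 6$.

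We complement the hardness results with a polynomial-time algorithm that determines the largest feasible number of colors up to an additive error of four.
\end{abstract}

\section{Introduction}
Most coloring problems on planar graphs become easy once enough colors are available. Polychromatic colorings behave differently, since every additional color is an additional demand. Given a plane graph $G$, the problem \Poly\ asks whether the vertices of $G$ can be colored with $k$ colors such that each face is incident with a vertex of each color. The largest such $k$ is the \emph{polychromatic number} $p(G)$. Every color class guards all faces, so $p(G)$ is also the largest number of pairwise disjoint sets of vertex guards.

Conditions that guarantee a polychromatic coloring have received much attention. Mohar and \v{S}krekovski~\cite{MS99} and Bose, Kirkpatrick and Li~\cite{BKL03} showed that $p(G)\geq 2$ if all faces have at least three vertices. Horev and Krakovski~\cite{HK09} proved that, apart from two small exceptions, three colors can be attained if in addition the maximum degree is three. Horev, Katz, Krakovski and Nakamoto~\cite{HKKN12} obtained four colors for cubic bipartite plane graphs. Alon, Berke, Buchin, Buchin, Csorba, Shannigrahi, Speckmann and Zumstein~\cite{Alon09} proved that
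\begin{equation}\label{eq:alon}
\left\lfloor \frac{3g-5}{4}\right\rfloor \leq p(G)\leq g,
\end{equation}
where $g$ is the smallest number of vertices on a face, and that the lower bound is nearly tight.

The closest earlier work on the decision problem is also due to Alon et al.~\cite{Alon09}. They showed that \Poly\ is in \textsc{P} for $k=2$ and \NP-complete for $k\in\{3,4\}$. To our knowledge, its complexity has remained open for every $k\geq 5$. The usual way of passing from $k$ to $k+1$ colors is to add a universal vertex, which destroys planarity. For $k=4$, one such vertex can be imitated by placing a copy of it in every face. For $k\geq 5$, several of them are needed, and their colors have to be transported across each other.

In this paper, we determine the complexity of \Poly\ for all $k$, both in general and for two natural classes: $k$-angulations, in which all faces are as small as possible, and $3$-connected plane graphs. Table~\ref{tab:overview} lists the results. In addition, we show that $p(G)$ can be computed in polynomial time up to an additive error of four, whereas~\eqref{eq:alon} determines it only up to a factor of about $4/3$.

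\begin{table}[h]
\centering
\begin{tabular}{@{}lcccc@{}}
\toprule
 & $k=3$ & $k=4$ & $k=5$ & $k\geq 6$\\
\midrule
plane graphs & \NP-c.~\cite{Alon09} & \NP-c.~\cite{Alon09} & \NP-c.\ (Thm.~\ref{thm:angulation}) & \NP-c.\ (Thm.~\ref{thm:angulation})\\
$k$-angulations & \textsc{P}~\cite{Alon09} & \NP-c.~\cite{Alon09} & \NP-c.\ (Thm.~\ref{thm:angulation}) & \NP-c.\ (Thm.~\ref{thm:angulation})\\
$3$-connected & \NP-c.\ (Thm.~\ref{thm:3con}) & \NP-c.\ (Thm.~\ref{thm:3con}) & \NP-c.\ (Thm.~\ref{thm:3con}) & always no (Obs.~\ref{obs:six})\\
\bottomrule
\end{tabular}
\caption{Complexity of \Poly\ (`\NP-c.' stands for \NP-complete). For $k\leq 2$, the problem is in \textsc{P}~\cite{Alon09}.}
\label{tab:overview}
\end{table}

Replacing the crossings of a drawing by gadgets is a technique of Garey, Johnson and Stockmeyer~\cite{GJS76}. Our crossover gadget is small because it only works when the two crossing colors are different, and we construct the drawing so that this is always the case. We then impose the remaining properties by further local replacements in an incidence graph. This technique was used for variants of \textsc{1-in-3-Sat} by Moore and Robson~\cite{MR01} and by D\"ocker, Dorn, Van Santvliet and Willger~\cite{DDSW26}.

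The sections add the required properties one at a time. Section~\ref{sec:frames} proves hardness when only a prescribed set of faces has to see all colors. Sections~\ref{sec:size} and~\ref{sec:conn} fill the other faces so that the result is a $k$-angulation or a $3$-connected graph, respectively. Section~\ref{sec:approx} contains the approximation algorithm.

\section{Preliminaries}
Let $[k]=\{1,\dots,k\}$. Plane graphs are simple and are given together with their embedding. The \emph{size} of a face is the number of vertices incident with it, and its \emph{length} is the length of its boundary walk. A \emph{corner} of a face is one visit of this walk to a vertex. A \emph{$k$-angulation} is a plane graph in which every face is bounded by a cycle of length $k$. In particular, it is $2$-connected.

A \emph{$k$-coloring} of $G$ is a mapping $\varphi\colon V(G)\to[k]$, which need not be proper. It is \emph{polychromatic} if all $k$ colors appear on every face, including the outer one. A face is \emph{rainbow} if its vertices have pairwise different colors. Hence, a face of size $k$ sees all colors if and only if it is rainbow.

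\begin{center}
\begin{tabularx}{\columnwidth}{@{}lX@{}}
\toprule
\multicolumn{2}{@{}c@{}}{\Poly}\\
\midrule
\bfseries Input: & A plane graph $G$.\\
\bfseries Question: & Does $G$ have a polychromatic $k$-coloring?\\
\bottomrule
\end{tabularx}
\end{center}

The number $k$ is fixed, and the problem is clearly in \NP. Our reductions start from proper $3$-coloring of connected planar graphs, which is \NP-complete~\cite{GJS76}. They pass through the following intermediate objects.

\begin{defi}
A \emph{$k$-frame} is a connected plane graph $H$ with a set of \emph{active} faces such that every active face is bounded by a cycle of length $k$ and every edge lies on an active face. The other faces are called \emph{holes}. A $k$-coloring of $H$ is \emph{valid} if all active faces are rainbow.
\end{defi}

Since every edge lies on an active face, a frame has minimum degree at least two and \emph{every valid coloring is proper}. The boundary walk of a hole has length at least three, but it may repeat vertices.

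A \emph{gadget} is a $k$-frame whose outer face is a hole bounded by a cycle, together with some vertices of this cycle, called \emph{terminals}. It \emph{realizes} a condition on the colors of the terminals if a coloring of the terminals extends to a valid coloring exactly when the condition holds.

Two faces \emph{meet properly} if they have at most one common vertex, or if their common vertices are exactly the two ends of an edge that lies on both. We use the following standard criterion.

\begin{lem}\label{lem:polyhedral}
Let $G$ be a plane graph with at least four vertices. If all faces are bounded by cycles and any two faces meet properly, then $G$ is $3$-connected.
\end{lem}
\begin{proof}
The first condition implies that $G$ is $2$-connected. Suppose that $\{x,y\}$ is a vertex cut. Then $x$ has a neighbor in every component of $G\setminus\{x,y\}$. Call a corner at $x$ \emph{mixed} if its two edges lead to different components. The face of a mixed corner contains $y$, but not the edge $xy$. If $xy$ is not an edge, there are at least two mixed corners, and their faces do not meet properly. If $xy$ is an edge, there is at least one mixed corner, and its face does not properly meet a face containing $xy$.
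\end{proof}

\section{Hardness of Coloring Frames}\label{sec:frames}
In this section, we show that it is \NP-hard to decide whether a $k$-frame has a valid coloring. Throughout, let $k\geq 3$.

\subsection{Gadgets}
In the following three gadgets, all inner faces are active. The second one is the analogue for $k$ colors of the equality verifier of Moore and Robson~\cite{MR01}. See Figure~\ref{fig:gadgets} for illustrations.

\paragraph{Inequality gadget} The inequality gadget is a cycle of length $k$. Its terminals are two adjacent vertices $x$ and $x'$.

\paragraph{Equality gadget} The equality gadget consists of a path $s_1\dots s_{k-1}$ and two terminals $x$ and $x'$. The terminals are drawn on different sides of the path, and both are adjacent to $s_1$ and $s_{k-1}$.

\paragraph{Crossover gadget} Let $k\geq 4$. Take a path $S$ on $k-2$ vertices with ends $r$ and $s$. Draw a path $r\,x\,y\,s$ on one side of $S$ and a path $r\,y'\,x'\,s$ on the other side. Finally, join $x$ to $y'$ by a path with $k-3$ new inner vertices, which bounds a third inner face together with $x\,r\,y'$. The terminals $x,y,x',y'$ appear in this order on the outer cycle.

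\begin{figure}[h]
\centering
\tikzset{v/.style={circle,fill=black,inner sep=1.4pt},
         t/.style={circle,draw,fill=white,inner sep=1.8pt},
         every label/.style={font=\small,inner sep=1.5pt}}
\begin{tikzpicture}
\node[v,label=above:$s_1$] (s1) at (0,1.2) {};
\node[v] (s2) at (0,0.4) {};
\node[v] (s3) at (0,-0.4) {};
\node[v,label=below:$s_4$] (s4) at (0,-1.2) {};
\node[t,label=left:$x$] (x) at (-1,0) {};
\node[t,label=right:$x'$] (xp) at (1,0) {};
\draw (s1)--(s2)--(s3)--(s4) (s1)--(x)--(s4) (s1)--(xp)--(s4);
\node at (0,-2) {\small (a) equality};
\end{tikzpicture}\hfill
\begin{tikzpicture}
\node[v,label=above:$r$] (r) at (0,0.6) {};
\node[v] (m) at (0,-0.3) {};
\node[v,label=below:$s$] (s) at (0,-1.2) {};
\node[t,label=left:$x$] (x) at (-1,0.6) {};
\node[t,label=left:$y$] (y) at (-1,-0.6) {};
\node[t,label=right:$y'$] (yp) at (1,0.6) {};
\node[t,label=right:$x'$] (xp) at (1,-0.6) {};
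\node[v] (n1) at (-0.4,1.3) {};
\node[v] (n2) at (0.4,1.3) {};
\draw (r)--(m)--(s) (r)--(x)--(y)--(s) (r)--(yp)--(xp)--(s) (x)--(n1)--(n2)--(yp);
\node at (0,-2) {\small (b) crossover};
\end{tikzpicture}\hfill
\begin{tikzpicture}
\node[t,label=above:$a$] (a) at (0,1.2) {};
\node[t,label=right:$b$] (b) at (1.2,0) {};
\node[t,label=below:$c$] (c) at (0,-1.2) {};
\node[t,label=left:$d$] (d) at (-1.2,0) {};
\node[v,label=above right:$z$] (z) at (0,0) {};
\node[v] (a1) at (0,0.6) {};
\node[v] (b1) at (0.6,0) {};
\node[v] (c1) at (0,-0.6) {};
\node[v] (d1) at (-0.6,0) {};
\draw (a)--(b)--(c)--(d)--(a) (a)--(a1)--(z)--(c1)--(c) (b)--(b1)--(z)--(d1)--(d);
\node at (0,-2) {\small (c) blank};
\end{tikzpicture}\hfill
\begin{tikzpicture}
\node[t,label=above:$x$] (x) at (0,1.2) {};
\node[t,label=below:$x'$] (xp) at (0,-1.2) {};
\node[v,label=left:$s_1$] (s1) at (-1.3,0.5) {};
\node[v,label=above:$s_2$] (s2) at (-0.45,0.3) {};
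\node[v,label=above:$s_3$] (s3) at (0.45,0.3) {};
\node[v,label=right:$s_4$] (s4) at (1.3,0.5) {};
\node[v] (t1) at (-0.35,-0.15) {};
\node[v] (t2) at (-0.2,-0.6) {};
\node[v] (t3) at (0.35,-0.15) {};
\node[v] (t4) at (0.2,-0.6) {};
\draw (x)--(s1)--(s2)--(s3)--(s4)--(x) (s1)--(xp)--(s4) (s2)--(t1)--(t2)--(xp) (s3)--(t3)--(t4)--(xp);
\node at (0,-2) {\small (d) split equality};
\end{tikzpicture}
\caption{Gadgets for $k=5$. Terminals are white. All inner faces are active, except for the central face in (d).}
\label{fig:gadgets}
\end{figure}

\begin{lem}\label{lem:gadgets}
The inequality gadget realizes $\varphi(x)\neq\varphi(x')$, the equality gadget realizes $\varphi(x)=\varphi(x')$, and the crossover gadget realizes
\[
\varphi(x)=\varphi(x')\neq\varphi(y)=\varphi(y').
\]
\end{lem}
\begin{proof}
The first claim is immediate. In the equality gadget, both faces are rainbow if and only if the path uses $k-1$ different colors and both terminals have the remaining color.

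Consider a valid coloring of the crossover gadget. The path $S$ uses $k-2$ different colors, so both $\{\varphi(x),\varphi(y)\}$ and $\{\varphi(x'),\varphi(y')\}$ consist of the two remaining colors. The third face gives $\varphi(x)\neq\varphi(y')$. Hence, $\varphi(x)=\varphi(x')$ and $\varphi(y)=\varphi(y')$, and these two colors differ. Conversely, suppose that the terminals satisfy the condition. Color $S$ with the other $k-2$ colors. Then $x$, $r$ and $y'$ have three different colors, and the $k-3$ new vertices of the third face receive the rest.
\end{proof}

If we regard only $x$ and $x'$ as terminals, the crossover gadget also realizes $\varphi(x)=\varphi(x')$. Its terminals are then joined by a path of length three, while those of the equality gadget are joined by a path of length two. We call these two gadgets the \emph{odd connector} and the \emph{even connector}. Note that all gadgets so far have maximum degree at most three. For even $k$ they are bipartite, because all their inner faces have even length.

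\subsection{Reduction}
A \emph{network} is a connected plane bipartite graph whose two classes consist of \emph{variable nodes} and \emph{constraint nodes}. A constraint node is an \emph{equality node} or an \emph{inequality node} of degree two, or a \emph{crossing node} of degree four. A \emph{solution} assigns a color from $[k]$ to each variable node such that:
\begin{itemize}
\item the two neighbors of an equality node have the same color,
\item the two neighbors of an inequality node have different colors, and
\item the neighbors $x,y,x',y'$ of a crossing node, in cyclic order, satisfy $\varphi(x)=\varphi(x')\neq\varphi(y)=\varphi(y')$.
\end{itemize}

\begin{lem}\label{lem:network}
Given a connected planar graph $G$ with at least one edge, one can construct in polynomial time a network that has a solution if and only if $G$ is properly $3$-colorable. Its variable nodes have degree at most three, and it has no crossing nodes if $k=3$.
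\end{lem}
\begin{proof}
Let $G^+$ be obtained from $G$ by adding vertices $r_1,\dots,r_{k-3}$, each adjacent to all other vertices. Then $G^+$ is properly $k$-colorable if and only if $G$ is properly $3$-colorable.

Compute a crossing-free straight-line drawing of $G$ on a grid of polynomial size~\cite{FPP90}. Add $r_1,\dots,r_{k-3}$ one after another, with straight edges. Each of them is placed at a point that lies on no line through two of the vertices and crossings present so far. There are polynomially many such lines, so a suitable point can be found among polynomially many integer points $(t,t^2)$. In the resulting drawing, no edge passes through a vertex, no three edges cross in one point, and edges with a common end do not cross.

Orient the edges of $G$ arbitrarily. Orient each edge between $r_i$ and $V(G)$ away from $r_i$, and each edge $r_ir_j$ with $i<j$ away from $r_i$. We claim that
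\begin{equation}\label{eq:tails}
\text{the tails of any two crossing edges are adjacent in $G^+$.}
\end{equation}
Indeed, the tails are distinct, as edges with a common end do not cross. They do not both belong to $V(G)$, as then both edges would belong to $G$. So one of them is some $r_i$, which is adjacent to all other vertices.

Now turn the drawing into a network. The vertices of $G^+$ become variable nodes and the crossings become crossing nodes. On each edge, place an equality node next to the tail and an inequality node next to the head. Place a new variable node between any two constraint nodes that are consecutive on an edge.

In a solution, all new variable nodes on an edge have the color of its tail, and this color differs from that of the head. So we obtain a proper $k$-coloring of $G^+$. Conversely, given such a coloring, assign to each new variable node the color of the tail of its edge. All equality and inequality nodes are satisfied, and by~\eqref{eq:tails} so are the crossing nodes.

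Finally, replace each variable node of degree $d>3$ by a path of $d$ variable nodes that are linked by equality nodes, and distribute its $d$ edges among them according to their cyclic order. This preserves planarity and solvability.
\end{proof}

\begin{pro}\label{pro:frame}
Given a connected planar graph $G$ with at least one edge, one can construct in polynomial time a $k$-frame $H$ that has a valid coloring if and only if $G$ is properly $3$-colorable. The frame has maximum degree at most nine, and it is bipartite if $k$ is even.
\end{pro}
\begin{proof}
Take the network from Lemma~\ref{lem:network} and keep its variable nodes as vertices. Replace each constraint node by the corresponding gadget, whose terminals take over the incident edges in their cyclic order. Then replace every edge of the network by a connector, identifying the two terminals of the connector with the two ends of the edge. The active faces of $H$ are those of the gadgets and connectors.

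For odd $k$, we use the even connector throughout. For even $k$, we put all variable nodes into class $0$ and fix a bipartition of each constraint gadget into classes $0$ and $1$. We use the even connector at terminals of class $0$ and the odd connector at terminals of class $1$. Then $H$ is bipartite.

The result is a $k$-frame. Each vertex lies in at most three gadgets and connectors, so its degree is at most nine. Different gadgets and connectors share only terminals. By Lemma~\ref{lem:gadgets}, a coloring of the variable nodes therefore extends to a valid coloring of $H$ if and only if it is a solution of the network.
\end{proof}

\section{Hardness under Face Size Constraints}\label{sec:size}
We now divide all holes of a frame into faces of size exactly $k$. Each of these faces has to be rainbow, and yet together they must not restrict the colors on the boundary of the hole. Let $k\geq 5$.

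\subsection{Gadgets}
\paragraph{Blank gadget} The blank gadget consists of a cycle $abcd$ of terminals and a vertex $z$ inside it, which is joined to the terminals by four internally disjoint paths. The paths from $a$ and $c$ have one inner vertex each, and the paths from $b$ and $d$ have $k-4$ inner vertices each. All four inner faces have length $k$ and are active (see Figure~\ref{fig:gadgets}(c)).

\begin{lem}\label{lem:blank}
Every proper $k$-coloring of the cycle $abcd$ extends to a valid coloring of the blank gadget.
\end{lem}
\begin{proof}
The sets $\{\varphi(a),\varphi(c)\}$ and $\{\varphi(b),\varphi(d)\}$ are disjoint and have at most two elements each. As $k-3\geq 2$, there is a partition $[k]=A\cup B\cup\{\zeta\}$ with $|A|=2$ and $|B|=k-3$ such that $A$ contains the first set and $B$ contains the second. Give $z$ the color $\zeta$. Without $z$, the paths from $a$ and $c$ have two vertices each, and we color each of them bijectively with $A$. Likewise, we color each of the paths from $b$ and $d$ bijectively with $B$. Every inner face consists of $z$, one path colored with $A$ and one path colored with $B$.
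\end{proof}

\paragraph{Collar} Consider a hole with boundary walk $u_1\dots u_m$, where indices are taken modulo $m$. To insert a \emph{collar}, draw a cycle $w_1\dots w_m$ of new vertices in the hole and join each $w_i$ to $u_i$ through the $i$-th corner. This divides the hole into $m$ \emph{quadrilaterals} $u_iu_{i+1}w_{i+1}w_i$ and a \emph{central face} $w_1\dots w_m$. The graph remains simple and all these faces are bounded by cycles, even if the walk repeats vertices.

\subsection{Reduction for $k$-Angulations}
\begin{thm}\label{thm:angulation}
For every $k\geq 5$, \Poly\ is \NP-complete, even for $k$-angulations of maximum degree at most $72$.
\end{thm}
\begin{proof}
Let $H$ be the frame from Proposition~\ref{pro:frame}. We fill its holes in three steps.
\begin{enumerate}
\item If $k$ is even, then $H$ is bipartite and all holes have even length. If $k$ is odd, choose one edge on each hole of odd length. Join its ends inside the hole by a path with $k-2$ new inner vertices, and declare the resulting face of length $k$ active. The length of the hole grows by $k-2$ and thus becomes even.
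\item Insert a collar into each hole. Its length $m$ is even and at least four. In the central face, add the chords $w_iw_{m+1-i}$ for $2\leq i\leq m/2-1$. Now every face that is not active is bounded by a cycle of length four.
\item Insert a blank gadget into each of these faces, identifying the cycle $abcd$ with the boundary of the face.
\end{enumerate}
The resulting graph $G^*$ is a $k$-angulation and is constructed in polynomial time. Each step adds at most one edge in each existing corner, so it at most doubles the degree of an existing vertex. New vertices have degree at most four when they are created. Hence, $G^*$ has maximum degree at most $9\cdot 2^3=72$.

Every active face of $H$ is a face of $G^*$. So a polychromatic $k$-coloring of $G^*$ restricts to a valid coloring of $H$.

Conversely, take a valid coloring of $H$. It is proper, so it extends to each path from Step~1 such that the new active face is rainbow. After Step~2, each vertex $w_i$ has at most four neighbors. As $k\geq 5$, we can color these vertices greedily and obtain a proper coloring. By Lemma~\ref{lem:blank}, it extends to all blank gadgets. Now every face of $G^*$ is rainbow. The theorem follows from Proposition~\ref{pro:frame}.
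\end{proof}

Together with the known cases, this gives a dichotomy for $k$-angulations.

\begin{cor}\label{cor:dichotomy}
Restricted to $k$-angulations, \Poly\ is in \textsc{P} for $k=3$ and \NP-complete for every $k\geq 4$.
\end{cor}
\begin{proof}
For $k=3$, polychromatic colorings of $3$-angulations are exactly the proper $3$-colorings, and these propagate uniquely from face to face.

For $k=4$, we recall the reduction of Alon et al.~\cite{Alon09}. Let $G$ be a plane graph. We may assume that it is $2$-connected, since adding vertices of degree two does not affect proper $3$-colorability. Subdivide every edge once, and add to every face a vertex that is joined to the original vertices of this face. We obtain a $4$-angulation. The two faces at a subdivision vertex share three vertices, so a polychromatic $4$-coloring gives all face vertices the same color and colors $G$ properly with the other three. Conversely, a proper $3$-coloring of $G$ extends by giving the face vertices the fourth color and each subdivision vertex the color that is still missing.

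For $k\geq 5$, apply Theorem~\ref{thm:angulation}.
\end{proof}

A \emph{cyclic coloring} of a plane graph is a coloring in which all faces are rainbow. It needs at least as many colors as the largest face has vertices. On $k$-angulations, cyclic and polychromatic $k$-colorings coincide, so we also obtain the following.

\begin{cor}
For every $k\geq 4$, it is \NP-complete to decide whether a plane graph with maximum face size $k$ has a cyclic $k$-coloring.
\end{cor}

\section{Hardness under Connectivity Constraints}\label{sec:conn}
The graphs constructed so far have many vertex cuts of size two. For large $k$, this cannot be avoided. By Euler's formula, a plane graph of minimum degree at least three has a face of size at most five if it is connected.

\begin{obs}\label{obs:six}
For $k\geq 6$, no $3$-connected plane graph has a polychromatic $k$-coloring.
\end{obs}

We show that this is the exact threshold. For the rest of this section, let $k\in\{3,4,5\}$.

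\subsection{Gadgets}
\paragraph{Split equality gadget} This gadget has terminals $x$ and $x'$ and the outer cycle $x\,s_1\,x'\,s_{k-1}$ (see Figure~\ref{fig:gadgets}(d)). Its active faces are the following.
\begin{itemize}
\item The face $F_0$ is bounded by the cycle $x\,s_1\dots s_{k-1}$.
\item The face $F_1$ is bounded by the path $x'\,s_1\,s_2$ and a path from $s_2$ to $x'$ with $k-3$ new inner vertices.
\item If $k\geq 4$, the face $F_2$ is bounded by the path $x'\,s_{k-1}\dots s_3$ and a path from $s_3$ to $x'$ with two new inner vertices.
\end{itemize}
For $k\geq 4$, the inner face between $F_1$ and $F_2$ is a hole.

\begin{lem}\label{lem:split}
The split equality gadget realizes $\varphi(x)=\varphi(x')$, and any two of its active faces meet properly.
\end{lem}
\begin{proof}
In a valid coloring, the vertices $s_1,\dots,s_{k-1}$ use all colors except $\varphi(x)$. Each of them lies on an active face with $x'$, so $\varphi(x')=\varphi(x)$. Conversely, if the terminals have the same color, make $F_0$ rainbow. The new inner vertices of $F_1$ and $F_2$ lie on only one active face each and receive the missing colors.

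The faces $F_0$ and $F_1$ share exactly the edge $s_1s_2$. The faces $F_0$ and $F_2$ share exactly the vertex $s_3$ if $k=4$ and exactly the edge $s_3s_4$ if $k=5$. The faces $F_1$ and $F_2$ share only $x'$.
\end{proof}

\paragraph{Dodecahedral cap} Let $D$ be the graph of the dodecahedron and let $o$ be one of its vertices. To \emph{cap} a vertex $w$ of degree three, replace it by a copy of $D\setminus\{o\}$ and attach the three edges of $w$ to the three former neighbors of $o$, respecting the cyclic order. This creates nine pentagonal faces. On each of the three faces at $w$, the vertex $w$ is replaced by a path on four vertices.

\begin{lem}\label{lem:cap}
\begin{enumerate}
\item[(i)] For each $\gamma\in[5]$, the cap has a $5$-coloring in which the nine pentagons are rainbow and each of the three paths uses all colors except $\gamma$.
\item[(ii)] Capping preserves the property that all faces are bounded by cycles and any two faces meet properly.
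\end{enumerate}
\end{lem}
\begin{proof}
(i) Label the vertices of $D$ by $a_i,b_i,c_i,d_i$ with $i\in\mathbb{Z}_5$ such that the faces are
\[
a_0\dots a_4,\qquad d_0\dots d_4,\qquad a_i\,b_i\,c_i\,b_{i+1}\,a_{i+1},\qquad d_i\,c_i\,b_{i+1}\,c_{i+1}\,d_{i+1}.
\]
Color $a_i,b_i,c_i,d_i$ with $i,\ i+2,\ i+4,\ i+1$, respectively. Relative to $i$, the last two types of faces have the colors $0,2,4,3,1$ and $1,4,3,0,2$. So all faces are rainbow. Rename the colors such that $o$ has color $\gamma$, and delete $o$.

(ii) All faces remain bounded by cycles. Two faces at $w$ shared exactly one edge at $w$ before, and two faces of $D$ at $o$ share exactly one edge at $o$. After capping, they therefore share exactly the corresponding attaching edge. The nine pentagons meet each other and the three faces at $w$ as they do in $D$, and they meet no other face. All remaining intersections are unchanged.
\end{proof}

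\subsection{Reduction for $3$-Connected Plane Graphs}
\begin{lem}\label{lem:properframe}
From the frame $H$ of Proposition~\ref{pro:frame}, one can construct in polynomial time a $k$-frame $H'$ of maximum degree at most $18$ in which any two active faces meet properly, and which has a valid coloring if and only if $H$ has one.
\end{lem}
\begin{proof}
Inside each active face $f$ of $H$, draw a copy of its boundary cycle on new vertices $v_f$, and declare the face enclosed by the copy active. For each vertex $v$ of $f$, insert a split equality gadget with $x=v$ and $x'=v_f$. Then delete the edges of $H$.

The result $H'$ is connected, because $H$ is connected and each of its edges lies on an active face. So $H'$ is a $k$-frame. Any two of the inserted cycles and gadgets share at most one vertex. By Lemma~\ref{lem:split}, the active faces of $H'$ meet properly, and a coloring of $V(H)$ extends to a valid coloring of $H'$ if and only if it is valid for $H$. A vertex of $H$ lies on at most nine active faces and gets two edges for each of them. All other vertices have degree at most six.
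\end{proof}

\begin{thm}\label{thm:3con}
For $k\in\{3,4,5\}$, \Poly\ is \NP-complete for $3$-connected plane graphs of maximum degree at most $36$.
\end{thm}
\begin{proof}
Let $G_1$ be obtained from the frame $H'$ of Lemma~\ref{lem:properframe} by inserting a collar into every hole. All collar vertices $w_i$ have degree three. Let $G_2$ be obtained from $G_1$ by capping all of them. The construction takes polynomial time, and $G_2$ has maximum degree at most $36$.

All faces of $G_1$ are bounded by cycles. We check that any two of them meet properly.
\begin{itemize}
\item Two active faces meet properly by Lemma~\ref{lem:properframe}.
\item A central face meets only the quadrilaterals of its own collar, each in one edge.
\item Suppose that an active face $F$ and a quadrilateral $u_iu_{i+1}w_{i+1}w_i$ have two common vertices. These are $u_i$ and $u_{i+1}$. The edge $u_iu_{i+1}$ lies on some active face $F'$, and $F$ equals $F'$ or meets it properly. In both cases, the edge lies on $F$.
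\item Two quadrilaterals with a common collar vertex are consecutive and share an edge $u_iw_i$. They share no other vertex: we have $w_{i-1}\neq w_{i+1}$, and $u_{i-1}\neq u_{i+1}$ because $H'$ is simple and has minimum degree at least two.
\item Suppose that two quadrilaterals have two common vertices but no common collar vertex. Then they lie on the two sides of an edge of $H'$. This is impossible, since one side of each edge is active.
\end{itemize}
By Lemma~\ref{lem:cap}(ii) and Lemma~\ref{lem:polyhedral}, the graph $G_2$ is $3$-connected.

Every active face of $H'$ is a face of $G_2$. So a polychromatic $k$-coloring of $G_2$ restricts to a valid coloring of $H'$.

Conversely, take a valid coloring of $H'$. For each collar, choose a proper coloring $\gamma$ of the cycle $w_1\dots w_m$ with colors from $[3]$. Color the cap of $w_i$ according to Lemma~\ref{lem:cap}(i) with missing color $\gamma(w_i)$. The pentagons inside the caps see all five colors. Every quadrilateral and every central face of $G_1$ contains two adjacent collar vertices. Their missing colors differ, so the corresponding face of $G_2$ sees all five colors on these two caps. If $k<5$, replace all colors larger than $k$ by $k$, which affects only the caps. The result is a polychromatic $k$-coloring of $G_2$.
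\end{proof}

\section{Approximating the Polychromatic Number}\label{sec:approx}
By Theorem~\ref{thm:angulation}, it is \NP-hard to distinguish $p(G)=k$ from $p(G)\leq k-1$ for arbitrarily large $k$. We now show that this gap cannot be widened much unless $\textsc{P}=\NP$. As in the proof of~\eqref{eq:alon} by Alon et al.~\cite{Alon09}, we translate the problem into one about edge covers of a multigraph. We then compare the resulting instance with $p(G)$ itself instead of with the smallest face size.

Let $M$ be a loopless multigraph with at least three vertices and minimum degree $\delta(M)$. Its \emph{cover index} $\xi(M)$ is the largest number of colors in an edge coloring in which every vertex is incident with every color. Let $E^+(U)$ denote the set of edges with at least one end in $U$. The \emph{co-density} of $M$ is
\[
\Phi(M)=\min\left\{\frac{2|E^+(U)|}{|U|+1} \;\middle|\; U\subseteq V(M),\ |U|\geq 3 \text{ odd}\right\}.
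\]
Cao, Chen, Ding, Jing and Zang derived the following bound from the Goldberg--Seymour conjecture, which was proved by Chen, Jing and Zang~\cite{CJZ25}.

\begin{thm}[\cite{CCDJZ23}]\label{thm:codensity}
If $\Phi(M)$ is not an integer, then $\xi(M)\geq\min\{\delta(M)-1,\lfloor\Phi(M)\rfloor\}$. Otherwise, $\xi(M)\geq\min\{\delta(M)-2,\Phi(M)-1\}$.
\end{thm}

In both cases, $\xi(M)$ is at least
\[
q(M)=\min\{\delta(M)-2,\ \lceil\Phi(M)\rceil-1\}.
\]
This quantity can be computed by a standard odd cut argument.

\begin{lem}\label{lem:compute}
The number $q(M)$ can be computed in polynomial time.
\end{lem}
\begin{proof}
The number $q(M)$ is the largest integer $t\leq\delta(M)-2$ with $t<\Phi(M)$. So it suffices to test $t<\Phi(M)$ for $0\leq t\leq\delta(M)-2$. Give each edge weight one. Add a vertex $\omega$ and join it to each $v\in V(M)$ by an edge of weight $\deg(v)-t>0$. The cut defined by a set $U\subseteq V(M)$ then has weight $2|E^+(U)|-t|U|$. For $|U|=1$, this weight exceeds $t$. Hence, $t<\Phi(M)$ if and only if the weight exceeds $t$ for all $U\subseteq V(M)$ of odd size. The minimum over these sets is a minimum $T$-cut, where $T$ is whichever of $V(M)$ and $V(M)\cup\{\omega\}$ has even size. It can be found in polynomial time by the algorithm of Padberg and Rao~\cite{PR82}.
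\end{proof}

\begin{thm}\label{thm:approx}
Given a plane graph $G$, one can compute in polynomial time an integer $q$ with
\[
p(G)-4\leq q\leq p(G).
\]
\end{thm}
\begin{proof}
Let $V$ and $\mathcal{F}$ be the sets of vertices and faces of $G$, and let $p=p(G)$. The incidence graph between $V$ and $\mathcal{F}$ is simple, bipartite and planar. So each of its subgraphs has at most twice as many edges as vertices. By Hakimi's theorem~\cite{Hak65}, it has an orientation with all out-degrees at most two, which can be found by a flow computation. For an incident pair $(v,f)$, say that $v$ is \emph{assigned} to $f$ if the edge is directed from $v$ to $f$, and that $v$ is \emph{lost} for $f$ otherwise. Every vertex is assigned to at most two faces, and at most two vertices are lost for each face.

Define a multigraph $M$ on $\mathcal{F}\cup\{z,z'\}$. A vertex that is assigned to two faces becomes an edge between these faces. A vertex that is assigned to exactly one face becomes an edge between this face and $z$. Finally, join $z$ and $z'$ by $|V|(|\mathcal{F}|+3)$ parallel edges. We compute $q=q(M)$ using Lemma~\ref{lem:compute}.

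First, we show that $q\leq p$. We may assume that $q\geq 1$. By Theorem~\ref{thm:codensity}, after merging colors if necessary, $M$ has an edge coloring with $q$ colors in which every vertex is incident with every color. Give each assigned vertex of $G$ the color of its edge, and color the other vertices arbitrarily. This is a polychromatic $q$-coloring.

Second, we show that $q\geq p-4$. Every face has at least $p$ vertices, so $\delta(M)\geq p-2$. It remains to prove that $\Phi(M)>p-4$. Let $U\subseteq V(M)$ have odd size at least three. If $U$ contains $z$ or $z'$, the parallel edges give $2|E^+(U)|/(|U|+1)\geq 2|V|>p-4$. So let $U\subseteq\mathcal{F}$, and fix a polychromatic $p$-coloring of $G$. For a color $i$, let $\ell_i$ be the number of faces in $U$ for which some vertex of color $i$ is lost. Then $\sum_i\ell_i\leq 2|U|$. Each of the other $|U|-\ell_i$ faces in $U$ has an assigned vertex of color $i$, and each such vertex is assigned to at most two faces. Hence, the number of edges in $E^+(U)$ that stem from vertices of color $i$ is at least
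\[
\left\lceil\frac{|U|-\ell_i}{2}\right\rceil\geq\frac{|U|+1}{2}-\ell_i,
\]
where for $\ell_i=0$ we use that $|U|$ is odd. Summing over all colors yields
\[
\frac{2|E^+(U)|}{|U|+1}\geq p-\frac{4|U|}{|U|+1}>p-4.
\]
Thus, $\lceil\Phi(M)\rceil-1\geq p-4$ and $\delta(M)-2\geq p-4$, which gives $q\geq p-4$.
\end{proof}

Note that the algorithm returns the number $q$ and not a coloring.

\section{Conclusion}
We determined the complexity of \Poly\ for every $k$. The problem is \NP-complete for all $k\geq 3$. For $k\geq 4$, it remains so when all faces are cycles of length $k$, and for $k\leq 5$, it remains so when the graph is $3$-connected. Neither range can be extended. On the other hand, the polychromatic number can be computed in polynomial time up to an additive error of four.

We did not try to optimize the degree bounds, and all our reductions rely on faces of size exactly $k$. This leads to two questions.

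\begin{qst}
For which $k\geq 4$ is \Poly\ \NP-complete for plane graphs of maximum degree three? Is there a constant $s$ such that, for every $k$, the problem is solvable in polynomial time when all faces have size at least $k+s$?
\end{qst}

\end{document}
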